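\documentclass[reqno,11pt]{amsart}

\usepackage{a4wide}
\usepackage{mathrsfs,mathtools,amsmath,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\rm X}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\Z}{{\rm Z}}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\LIP}{{\rm LIP}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\lip}{{\rm lip}}
\newcommand{\AM}{{\rm AM}}
\newcommand{\pV}{{\rm pV}}
\newcommand{\V}{{\rm V}}
\newcommand{\En}{{\sf E}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\ppi}{{\boldsymbol\pi}}
\newcommand{\limi}{\varliminf}
\newcommand{\lims}{\varlimsup}
\newcommand{\eps}{\varepsilon}
\newcommand{\fr}{\penalty-20\null\hfill$\blacksquare$}

\newtheorem{theorem}{Theorem}[section]
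\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Helly's theorem and precise BV representatives]
{Helly's theorem and precise representatives \\ of BV functions in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We develop a theory of everywhere defined functions of bounded variation on metric measure spaces, without doubling or Poincar\'e assumptions. Its basis is a form of Helly's selection theorem: every sequence with bounded $L^1$-norm and bounded variation has convex combinations that converge at every point of AM-almost every curve. It follows that every $BV$ function has a Borel representative with finite pointwise variation along AM-almost every curve, which answers a question of Ambrosio, Pasqualetto and Shanmugalingam. We then prove that, on separable locally complete spaces, relaxation, the AM-modulus and plans with bounded barycenter assign the same variation to every integrable Borel function, null sets included. This follows from a duality formula for arbitrary Borel obstacles, which also gives a max-flow min-cut theorem for Borel sets.
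\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns functions of bounded variation that are defined at every point of a metric measure space $(\X,\sfd,\mm)$. For functions defined $\mm$-almost everywhere the foundations are now settled. After the results of \cite{ADM,DEKS}, Ambrosio, Pasqualetto and Shanmugalingam \cite{APS} showed that the definitions by relaxation \cite{Mir}, by test plans \cite{ADM} and by Martio's AM-modulus \cite{Mar1,Mar2} give the same space $BV(\X)$, with the same total variation, whenever $\X$ is locally complete.

The Sobolev theory has a second, pointwise layer. A Sobolev function has a representative that is determined up to capacity zero and obeys the upper gradient inequality at all points of almost every curve \cite{Sha,HKST}. For $p>1$ the lemmas of Mazur and Fuglede provide a compactness theorem for these representatives, on which nonlinear potential theory is built \cite{BB}. For $BV$ functions on general spaces this layer has been missing. The first step is posed as \cite[Question 1]{APS}: does every $f\in BV(\X)$ have a representative $f^*$ such that the \emph{pointwise} variation $\pV(f^*\circ\gamma)$ is finite for AM-almost every curve $\gamma$? It is noted there that this appears to be open even for doubling spaces with a Poincar\'e inequality.

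We answer this question in every metric measure space, and we prove the corresponding compactness and equivalence theorems. Call a Borel set \emph{exceptional} if it is $\mm$-null and AM-almost every nonconstant curve avoids it. \emph{Quasi everywhere} (q.e.) means outside an exceptional set. In $\R^d$ the exceptional sets are the $\mathscr H^{d-1}$-null Borel sets. To an integrable Borel function $u$ we attach five variations, which satisfy
\begin{equation}\label{eq:chain}
\V_{fl}(u)\leq\V_{\AM}(u)\leq\V_N(u)\leq\V(u)\leq\V^\star(u).
\end{equation}
The last three are defined by relaxation from Newtonian, locally Lipschitz and Lipschitz functions, and the approximations are required to converge q.e. The variation $\V_\AM$ is defined by the inequality
\[
|u(\gamma_b)-u(\gamma_a)|\leq\limi_{n\to\infty}\int_\gamma\rho_n\qquad\text{for every rectifiable }\gamma\colon[a,b]\to\X,
\]
in which no curve and no endpoint is excluded. The variation $\V_{fl}$ is defined by duality with \emph{flows}, that is, measures on curves with barycenter at most $\mm$. All five can change when $u$ is modified on an $\mm$-null set. Our results are the following.

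\smallskip
\textbf{Compactness} (Theorem~\ref{thm:helly}). In any metric measure space, if $\|u_j\|_{L^1}+\V_N(u_j)$ is bounded, then there are $\tilde u_k\in{\rm conv}\{u_j:j\geq k\}$ that converge q.e. This applies in particular to bounded sequences of Borel functions in $N^{1,1}(\X)$, with no equi-integrability of the gradients. Convex combinations cannot be replaced by subsequences, already in $\R^2$.

\smallskip
\textbf{Precise representatives} (Theorem~\ref{thm:precise}). In any metric measure space, every $f\in BV(\X)$ has a Borel representative $f^*$ with $\V(f^*)=|Df|(\X)$. In particular, $\pV(f^*\circ\gamma)<\infty$ for AM-almost every $\gamma$. The usual representatives, defined by averages or by approximate limits, can fail to have this property even in a compact Ahlfors regular space (Example~\ref{ex:comb}).

\smallskip
\textbf{Equivalence} (Theorem~\ref{thm:equiv}). If $\X$ is complete and separable and $\mm$ is boundedly finite, then all the inequalities in \eqref{eq:chain} are equalities, for every $u$. If $\X$ is separable and locally complete, the first four quantities coincide. Thus an inequality along curves for a Borel function suffices to approximate it q.e.\ by locally Lipschitz functions, with no loss of energy.

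\smallskip
\textbf{Duality} (Theorem~\ref{thm:duality}). In the complete case, the equivalence is the special case $\psi_1=\psi_2$ of the formula
\[
\min\big\{\V(u)\;\big|\;\psi_1\leq u\leq\psi_2\text{ at every point}\big\}
=\sup_{\ppi\text{ flow}}\int\big(\psi_1(\gamma_1)-\psi_2(\gamma_0)\big)^+\,\d\ppi(\gamma),
\]
which we prove for all integrable Borel functions $\psi_1\leq\psi_2$.

\smallskip
Among the consequences are a pointwise coarea formula, the existence of a largest and a smallest precise representative, and a max-flow min-cut theorem. The latter identifies the AM-modulus of the curves joining two Borel sets with the supremum of the masses of the flows between them. It does not follow from the capacitability argument used for $p>1$ in \cite{ADS}, because the AM-modulus is not a Choquet capacity \cite{HKMM}.

\medskip
We now recall the closest earlier work. In $\R^d$, the behaviour of precisely represented $BV$ functions along AM-almost every curve was studied in \cite{HMM1}, and relaxation with thin obstacles in \cite{CDLP}. Beck and Lahti \cite{BL} studied pointwise convergence of subsequences of weakly$^*$ convergent sequences in $BV(\R^d)$, where the set of divergence need not be $\mathscr H^{d-1}$-null. To our knowledge, Theorem~\ref{thm:helly} is new even in $\R^2$. Under doubling and Poincar\'e assumptions there is an extensive fine theory \cite{Amb,AMP,KKST,LS}, which includes Lahti's results on pointwise convergence of strictly convergent sequences away from the jump set \cite{Lah1} and on pointwise approximation \cite{Lah2}. It depends on the relative isoperimetric inequality, which is not available here. For complete connected spaces of finite length, a definition by pointwise variation was compared with Miranda's in \cite{LZ}. For the relations between $1$-capacities and moduli see \cite{HS,HMM2,Mar3}; in particular, \cite{HMM2} identifies the AM-modulus with the capacity of a compact set relative to a bounded open set, under doubling and Poincar\'e assumptions. Our duality formula is in the spirit of Strang's continuous max-flow min-cut theorem \cite{Str} and of Kellerer's duality for Borel data \cite{Kel}.

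The proof of the compactness theorem makes no use of the geometry of $\X$. The sequence itself maps $\X$ into a Hilbert cube, and we transfer the energy to the cube. There, Mazur's lemma gives convergence on a compact set that carries most of the limit energy. A gluing construction of Meyers--Serrin type on the complement splits the sequence into an everywhere convergent part and a part of small norm. (Regularising a $BV$ function on an open set of small variation is also a key step in \cite{LS}.) We iterate the splitting, and we sum the resulting series by means of a maximal inequality, which holds after a further passage to convex combinations.

For the duality formula, the Hahn--Banach theorem and the decomposition of normal currents \cite{PS} allow us to respect the obstacles almost everywhere for any one measure. This use of currents follows \cite{DGPS,LP}; see also \cite{DiM,AILP2}. The main point is to pass from one measure at a time to all points. For this we combine the compactness theorem, the Lindel\"of property and a uniqueness lemma.

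\medskip
Two questions are left open.

\smallskip
$\bullet$ \textbf{Question 1.} Can the convex combinations in Theorem~\ref{thm:helly} be taken to be the arithmetic means of a subsequence, as in the theorem of Koml\'os \cite{Kom}?

\smallskip
$\bullet$ \textbf{Question 2.} In the same theorem, can one arrange that the nonconstant curves meeting the set of divergence have zero $1$-modulus, and not only zero AM-modulus?

\section{Preliminaries}

We write $T_L(t)\coloneqq(t\wedge L)\vee(-L)$. For a metric space $\Y$, we denote by $\cM(\Y)$ the set of finite nonnegative Borel measures, and by $\rightharpoonup$ convergence against bounded continuous functions. If $\Y$ is complete and separable, this convergence is induced by the complete and separable distance
\begin{equation}\label{eq:BL}
\sfd_{BL}(\mu,\mu')\coloneqq\sup\bigg\{\Big|\int\eta\,\d\mu-\int\eta\,\d\mu'\Big|\;\bigg|\;0\leq\eta\leq1,\ \Lip(\eta)\leq1\bigg\},
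\end{equation}
see \cite[Chapter 8]{Bog}.

\subsection{Metric measure spaces}
As in \cite{APS}, a \emph{metric measure space} $(\X,\sfd,\mm)$ is a metric space with a $\sigma$-finite Radon measure, where Radon includes outer regularity and hence local finiteness. We call it \emph{Polish} if $(\X,\sfd)$ is complete and separable and $\mm$ is finite on bounded sets. The set of integrable Borel functions $u\colon\X\to\R$ is denoted by $\mathcal L^1(\X)$. Its elements are not identified when they agree almost everywhere; the quotient is $L^1(\X)$.

We write $\LIP_{bs}(\X)$ for the Lipschitz functions with bounded support and $\LIP_{b,loc}(\X)$ for the bounded locally Lipschitz functions. The asymptotic Lipschitz constant
\[
\lip_a(\phi)(x)\coloneqq\inf_{r>0}\Lip(\phi_{|B_r(x)})
\]
of a locally Lipschitz function $\phi$ is an upper gradient of $\phi$. It is sublinear in $\phi$ and satisfies $\lip_a(\phi\psi)\leq|\phi|\lip_a(\psi)+|\psi|\lip_a(\phi)$. Hence, if $(\zeta_i)_i$ is a locally finite Lipschitz partition of unity and each $\phi_i$ is locally Lipschitz near ${\rm spt}(\zeta_i)$, then
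\begin{equation}\label{eq:glue}
\lip_a\Big(\sum_i\zeta_i\phi_i\Big)\leq\sum_i\zeta_i\,\lip_a(\phi_i)+\sum_i|\phi_i-c|\,\lip_a(\zeta_i).
\end{equation}
This holds at every point for every $c\in\R$, so $c$ may depend on the point.

For $f\in L^1(\X)$ one sets
\[
|Df|(\X)\coloneqq\inf\bigg\{\limi_{n\to\infty}\int\lip_a(f_n)\,\d\mm\;\bigg|\;f_n\in\LIP_{b,loc}(\X)\cap\mathcal L^1(\X),\ f_n\to f\text{ in }L^1(\X)\bigg\},
\]
and $f\in BV(\X)$ if this number is finite. The same definition on open subsets gives the measure $|Df|$. A sequence as above with $\int\lip_a(f_n)\,\d\mm\to|Df|(\X)<\infty$ is called a \emph{recovery sequence}. It satisfies $\lip_a(f_n)\mm\rightharpoonup|Df|$, see \cite[Section 4.1]{APS}.

\subsection{Newtonian functions}
Let $\mathcal N(\X)$ be the set of $u\in\mathcal L^1(\X)$ that have an integrable upper gradient. We denote by $g_u$ the minimal weak upper gradient, whose integral is the infimum of the integrals of the upper gradients of $u$. We put $\|u\|_{1,1}\coloneqq\int(|u|+g_u)\,\d\mm$, and $g_{u+c}\coloneqq g_u$ for $c\in\R$. A Lipschitz function of finitely many elements of $\mathcal N(\X)$ belongs to $\mathcal N(\X)+\R$. In this class the following standard rules hold $\mm$-a.e.\ \cite{BB,HKST}:
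\begin{gather}
g_{P(u_1,\dots,u_k)}\leq\sum_{i=1}^k|\partial_iP(u_1,\dots,u_k)|\,g_{u_i}\qquad\text{for bounded }u_i\text{ and polynomials }P,\label{eq:g1}\\
g_{u\vee v}+g_{u\wedge v}=g_u+g_v,\qquad g_{(u\vee s)\wedge t}=\chi_{\{s<u<t\}}\,g_u\quad\text{for }s<t.\label{eq:g2}
\end{gather}

\subsection{Averagings}
An \emph{averaging} is a matrix $(a_{kn})$ of nonnegative numbers whose $k$-th row has finite support in $\{n\geq k\}$ and sum $1$. It turns a sequence $(\phi_n)_n$ of functions or measures into the sequence $\tilde\phi_k\coloneqq\sum_na_{kn}\phi_n$. Passing to a subsequence is an averaging, and so is a composition of averagings. Averagings preserve pointwise limits, limits in $L^1$, weak limits of measures and upper bounds on seminorms. We use Mazur's lemma in two forms.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} If $\mu$ is a finite measure and $M\coloneqq\sup_n|\phi_n|<\infty$ $\mu$-a.e., then some averaging of $(\phi_n)_n$ converges $\mu$-a.e. Indeed, $\phi_n/(1+M)$ is bounded in $L^2(\mu)$.
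\item\label{M2} If $D$ is a compact metric space and a bounded sequence in $C(D)$ tends to $0$ pointwise, then some averaging of it tends to $0$ uniformly. Indeed, the sequence is weakly null.
\end{enumerate}
The next observation will allow us to deal with all finite measures at once.

\begin{lemma}\label{lem:lindelof}
Let $\Y$ be a separable metric space. For each $\lambda\in\cM(\X)$ let $P_\lambda\subseteq\Y$ be closed and nonempty, and assume that $P_{\lambda'}\subseteq P_\lambda$ whenever $\lambda\ll\lambda'$. Then $\bigcap_\lambda P_\lambda\neq\varnothing$.
\end{lemma}
\begin{proof}
Otherwise, by the Lindel\"of property, $\bigcap_iP_{\lambda_i}=\varnothing$ for some sequence $(\lambda_i)_i$. But this intersection contains $P_\lambda$ for $\lambda\coloneqq\sum_i2^{-i}\lambda_i/(1+\lambda_i(\X))$.
\end{proof}

\section{Measures on curves}

In this section and in the next two, $(\X,\sfd,\mm)$ is an arbitrary metric measure space. For a curve $\gamma\colon[a,b]\to\X$ and a function $u\colon\X\to\R$ we put
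\[
\pV(u\circ\gamma)\coloneqq\sup\bigg\{\sum_{i=1}^k|u(\gamma_{t_i})-u(\gamma_{t_{i-1}})|\;\bigg|\;a\leq t_0\leq\dots\leq t_k\leq b\bigg\}.
\]

\subsection{The AM-modulus and exceptional sets}
The \emph{AM-modulus} $\AM(\Gamma)$ of a family $\Gamma$ of rectifiable curves is the infimum of $\limi_n\int\rho_n\,\d\mm$ over all sequences of Borel functions $\rho_n\colon\X\to[0,\infty]$ such that $\limi_n\int_\gamma\rho_n\geq1$ for every $\gamma\in\Gamma$. It is denoted by $\AM_0$ in \cite{APS}. By \cite[Proposition 3.5]{APS}, it is an outer measure, the curves having a subcurve in a given null family form a null family, and
\begin{equation}\label{eq:AMnull}
\AM(\Gamma)=0\iff\text{for some }(\rho_n)_n,\quad\sup_n\int\rho_n\,\d\mm<\infty\ \text{ and }\int_\gamma\rho_n\to\infty\ \ \forall\gamma\in\Gamma.
\end{equation}

\begin{definition}[Exceptional set]
For $N\subseteq\X$, let $\Gamma_N$ be the family of nonconstant rectifiable curves that meet $N$. A Borel set $N$ is \emph{exceptional} if $\mm(N)=0$ and $\AM(\Gamma_N)=0$. A property holds \emph{quasi everywhere} (q.e.) if it holds outside an exceptional set.
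\end{definition}

Countable unions of exceptional sets are exceptional. The following criterion is our main source of such sets.

\begin{lemma}\label{lem:criterion}
Let $\omega\colon\X\to(0,1]$ be Borel. Let $w_n\colon\X\to[0,\infty)$ be Borel functions with upper gradients $g_n$, and assume that $\sup_n\int(\omega w_n+g_n)\,\d\mm<\infty$. Then $N\coloneqq\{x:w_n(x)\to\infty\}$ is exceptional.
\end{lemma}
\begin{proof}
Fatou's lemma gives $\mm(N)=0$. Let $\gamma\in\Gamma_N$ pass through $x\in N$, and put $\kappa\coloneqq1\wedge\int_\gamma\omega>0$. On the image of $\gamma$ we have $w_n\geq(w_n(x)-\int_\gamma g_n)^+$. Therefore $\int_\gamma(\omega w_n+g_n)\geq\kappa w_n(x)\to\infty$, and \eqref{eq:AMnull} applies.
\end{proof}

\begin{lemma}[Uniqueness lemma]\label{lem:unique}
Let $w_n$ be locally Lipschitz functions with $w_n\to0$ in $L^1(\X)$. Assume that $\lip_a(w_n)\mm\leq\mu_n$, that $\mu_n\rightharpoonup\mu$ in $\cM(\X)$, and that $w_n\to0$ $\mu$-a.e. Then $\limi_n|w_n|=0$ q.e.
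\end{lemma}
\begin{proof}
The Borel set $A\coloneqq\{\limi_n|w_n|>0\}$ is $\mu$-null. Take open sets $U_j\supseteq A$ with $\mu(U_j)\leq2^{-j}$. The function $H\coloneqq\sum_{j\geq1}\chi_{U_j}$ is lower semicontinuous, so there are bounded Lipschitz functions $0\leq H_k\nearrow H$. Since $\int H_k\,\d\mu\leq1$, we can choose $n_k\geq k$ with
\[
\int H_k\,\d\mu_{n_k}\leq2,\qquad\big(\sup H_k+\Lip(H_k)\big)\|w_{n_k}\|_{L^1}\leq1.
\]
The functions $v_k\coloneqq H_k|w_{n_k}|$ satisfy $\int(v_k+\lip_a(v_k))\,\d\mm\leq3$ and tend to $\infty$ on $A$. By Lemma~\ref{lem:criterion}, $A$ is exceptional.
\end{proof}

\subsection{Flows}
Let $\e_t(\gamma)\coloneqq\gamma_t$. Recall that $\gamma\mapsto\int_\gamma\rho$ is Borel whenever $\rho\geq0$ is Borel \cite{AILP1}.

\begin{definition}[Flow]
A \emph{flow} is a measure $\ppi\in\cM(C([0,1];\X))$, concentrated on nonconstant Lipschitz curves, such that
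\[
\int\!\!\int_\gamma\rho\,\d\ppi(\gamma)\leq\int\rho\,\d\mm\qquad\text{for every Borel }\rho\colon\X\to[0,\infty].
\]
\end{definition}

Flows are plans with bounded barycenter in the sense of \cite{ADS,AILP1}. In contrast with test plans, their endpoints may be distributed on an $\mm$-null set. By Fatou's lemma,
\begin{equation}\label{eq:flowAM}
\ppi(\Gamma)\leq\AM(\Gamma)\qquad\text{for every flow }\ppi\text{ and every Borel family }\Gamma\text{ of rectifiable curves}.
\end{equation}
In particular, $(\e_0)_\#\ppi$ and $(\e_1)_\#\ppi$ vanish on exceptional sets.

\section{Notions of variation for everywhere defined functions}

\begin{definition}[Variations via relaxation]
For $u\in\mathcal L^1(\X)$ we define
\[
\V(u)\coloneqq\inf\bigg\{\limi_{n\to\infty}\int\lip_a(u_n)\,\d\mm\;\bigg|\;u_n\in\LIP_{b,loc}(\X)\cap\mathcal L^1(\X),\ u_n\to u\text{ in }L^1(\X)\text{ and q.e.}\bigg\}.
\]
We define $\V^\star(u)$ in the same way with $u_n\in\LIP_{bs}(\X)$. We define $\V_N(u)$ in the same way with $u_n\in\mathcal N(\X)$ and with $g_{u_n}$ in place of $\lip_a(u_n)$.
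\end{definition}

Note that $\V_N(u)\leq\int g_u\,\d\mm$ for $u\in\mathcal N(\X)$. The next definition is a version, without exceptional curves, of the approximation upper gradients of \cite{Mar1}.

\begin{definition}[Variation via the AM-modulus]
For $u\in\mathcal L^1(\X)$, we let $\V_\AM(u)$ be the infimum of $\limi_n\int\rho_n\,\d\mm$ over all sequences of Borel functions $\rho_n\colon\X\to[0,\infty]$ such that
\begin{equation}\label{eq:AMbound}
|u(\gamma_b)-u(\gamma_a)|\leq\limi_{n\to\infty}\int_\gamma\rho_n\qquad\text{for every rectifiable }\gamma\colon[a,b]\to\X.
\end{equation}
\end{definition}

Applying \eqref{eq:AMbound} to subcurves gives $\pV(u\circ\gamma)\leq\limi_n\int_\gamma\rho_n$. Hence, by \eqref{eq:AMnull},
\begin{equation}\label{eq:pVfinite}
\V_\AM(u)<\infty\quad\Longrightarrow\quad\pV(u\circ\gamma)<\infty\ \text{ for AM-a.e.\ }\gamma.
\end{equation}

\begin{definition}[Variation via flows]
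For $u\in\mathcal L^1(\X)$ we define
\[
\V_{fl}(u)\coloneqq\sup\bigg\{\int|u(\gamma_1)-u(\gamma_0)|\,\d\ppi(\gamma)\;\bigg|\;\ppi\text{ is a flow}\bigg\}.
\]
\end{definition}

\begin{proposition}\label{prop:chain}
The inequalities \eqref{eq:chain} hold for every $u\in\mathcal L^1(\X)$. Moreover, if $u_j,u\in\mathcal L^1(\X)$ and $u_j\to u$ q.e., then $\V_{fl}(u)\leq\limi_j\V_{fl}(u_j)$.
\end{proposition}
\begin{proof}
The inequalities $\V_N\leq\V\leq\V^\star$ are clear. The inequality $\V_{fl}\leq\V_\AM$ and the last assertion follow from Fatou's lemma and \eqref{eq:flowAM}. To prove $\V_\AM\leq\V_N$, let $u_n\in\mathcal N(\X)$ converge to $u$ outside an exceptional set $N$, and let $\eps>0$. Take upper gradients $g_n$ of $u_n$ with $\int g_n\,\d\mm\leq\int g_{u_n}\,\d\mm+\eps$. By \eqref{eq:AMnull} there are $\sigma_n\geq0$ with $\int\sigma_n\,\d\mm\leq\eps$ and $\int_\gamma\sigma_n\to\infty$ for all $\gamma\in\Gamma_N$. Then $\rho_n\coloneqq g_n+\sigma_n$ satisfies \eqref{eq:AMbound}.
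\end{proof}

\section{Helly's theorem and precise representatives}

\subsection{A selection principle on the Hilbert cube}\label{sec:cube}
Let $\Z$ be a countable product of compact intervals, with coordinate functions $z_j$. Let $\cA$ be the set of Lipschitz functions of finitely many coordinates. It is both an algebra and a lattice. In this subsection we are given a measure $\nn\in\cM(\Z)$ and a map $\En\colon\cA\to\cM(\Z)$ such that
\begin{align}
\En(P(\phi_1,\dots,\phi_k))&\leq\sum_{i=1}^k|\partial_iP(\phi_1,\dots,\phi_k)|\,\En(\phi_i)\qquad\text{for every polynomial }P,\label{eq:E1}\\
\En(\phi\vee\psi)+\En(\phi\wedge\psi)&\leq\En(\phi)+\En(\psi).\label{eq:E2}
\end{align}
Then $\|\phi\|\coloneqq\int|\phi|\,\d\nn+\En(\phi)(\Z)$ is a seminorm on $\cA$, and
\begin{equation}\label{eq:submod}
\|\phi\vee\psi\|+\|\phi\wedge\psi\|\leq\|\phi\|+\|\psi\|,\qquad\big\||\phi|\big\|\leq\|\phi\|.
\end{equation}
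We call a sequence in $\cA$ \emph{doubly bounded} if it is bounded both for $\|\cdot\|$ and for the supremum norm. We call it \emph{tame} if, for every $\eps>0$, it is the sum of a doubly bounded sequence and a sequence $(s_n)_n\subseteq\cA$ with $\lims_n\|s_n\|\leq\eps$. Tame sequences are bounded for $\|\cdot\|$. Tameness is preserved by averagings and by adding doubly bounded sequences.

\begin{lemma}[Splitting]\label{lem:split}
Let $(\phi_n)_n$ be tame and let $\eps>0$. Then some averaging of it can be written as $\tilde\phi_k=v_k+r_k$, where $(v_k)_k\subseteq\cA$ is doubly bounded and converges at every point of $\Z$, and $\sup_k\|r_k\|\leq\eps$.
\end{lemma}
\begin{proof}
By the definition of tameness, it suffices to treat a doubly bounded sequence and to obtain the bound $6\eps$.

Let $\cA_0\subseteq\cA$ be the smallest set that contains the rational constants and the coordinates and is closed under sums, products, maxima and minima. It is countable, and dense in $C(\Z)$ by the Stone--Weierstrass theorem. Fix $\sigma\in\cM(\Z)$ such that $\nn\ll\sigma$ and $\En(\eta)\ll\sigma$ for all $\eta\in\cA_0$.

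Since $\Z$ is compact, we may assume that $\mu_n\coloneqq\En(\phi_n)\rightharpoonup\mu$. We apply to $(\phi_n)_n$ and to $(\mu_n)_n$ the averaging given by \ref{M1} for the measure $\mu+\sigma$. Keeping the notation, we have
\[
\En(\phi_n)\leq\mu_n\rightharpoonup\mu,\qquad(\phi_n)_n\text{ converges }(\mu+\sigma)\text{-a.e.}
\]
Choose a compact set $K$, at every point of which $(\phi_n)_n$ converges, with $\mu(\Z\setminus K)<\eps$. By density and truncation there are $\eta_k\in\cA_0$ with $1=\eta_0\geq\eta_1\geq\dots\geq\chi_K$ such that, for each $z\notin K$, we have $\eta_k(z)=0$ for all large $k$. Choose $n_0<n_1<\cdots$ so large that
\begin{align}
\int(1-\eta_k)\,\d\mu_{n_k}&\leq\eps,\label{eq:s1}\\
\int(\eta_k-\eta_{k+1})\,\d\mu_{n_k}&\leq\int(\eta_k-\eta_{k+1})\,\d\mu+2^{-k}\eps,\label{eq:s2}\\
\int|\phi_n-\phi_{n'}|\,\d\big(\nn+\En(\eta_{k+1})\big)&\leq2^{-k}\eps\qquad\text{for all }n,n'\geq n_k.\label{eq:s3}
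\end{align}
The first two conditions can be met by weak convergence, and the third by dominated convergence. Put $\tilde\phi_k\coloneqq\phi_{n_k}$ and
\[
v_k\coloneqq\eta_k\tilde\phi_k+\sum_{i=0}^{k-1}(\eta_i-\eta_{i+1})\tilde\phi_i,\qquad
r_k\coloneqq\tilde\phi_k-v_k=\sum_{i=1}^k(1-\eta_i)(\tilde\phi_i-\tilde\phi_{i-1}).
\]
The functions $v_k$ are uniformly bounded. On $K$ we have $v_k=\tilde\phi_k$. At a point outside $K$, the difference $v_{k+1}-v_k=\eta_{k+1}(\tilde\phi_{k+1}-\tilde\phi_k)$ vanishes for large $k$. Hence $(v_k)_k$ converges everywhere.

We now regard $r_k$ as a polynomial in $\tilde\phi_0,\dots,\tilde\phi_k,\eta_1,\dots,\eta_k$. By \eqref{eq:E1},
\[
\En(r_k)\leq(1-\eta_k)\mu_{n_k}+\sum_{i=0}^{k-1}(\eta_i-\eta_{i+1})\mu_{n_i}+\sum_{i=1}^k|\tilde\phi_i-\tilde\phi_{i-1}|\,\En(\eta_i).
\]
The first term has mass at most $\eps$ by \eqref{eq:s1}. The second has mass at most $\mu(\Z\setminus K)+2\eps\leq3\eps$ by \eqref{eq:s2}. The mass of the third term and $\int|r_k|\,\d\nn$ add up to at most $2\eps$ by \eqref{eq:s3}. Thus $\|r_k\|\leq6\eps$, and it follows that $(v_k)_k$ is doubly bounded.
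\end{proof}

\begin{lemma}[Maximal inequality]\label{lem:max}
Let $\delta,t>0$. Let $(v_k)_k\subseteq\cA$ be uniformly bounded and everywhere convergent, with $\sup_k\|v_k\|\leq\delta$. Then there are an averaging $(\tilde v_k)_k$ and functions $0\leq W_1\leq W_2\leq\cdots$ in $\cA$ such that
\[
\sup_l\|W_l\|\leq2\delta/t,\qquad\sup_k|\tilde v_k|\leq2t\quad\text{on }D\coloneqq\big\{\sup\nolimits_lW_l\leq1/2\big\}.
\]
\end{lemma}
\begin{proof}
We begin with Choquet's argument for increasing unions. The sets $C_l\coloneqq\bigcap_{k\geq l}\{|v_k|\geq t\}$ increase with $l$, and
\[
c_l\coloneqq\inf\{\|\phi\|:\phi\in\cA,\ \phi\geq\chi_{C_l}\}\leq\big\||v_l|/t\big\|\leq\delta/t.
\]
Take $w_l\in\cA$ with $w_l\geq\chi_{C_l}$ and $\|w_l\|\leq c_l+2^{-l}\delta/t$, and put $W_l\coloneqq w_1\vee\dots\vee w_l$. Since $W_{l-1}\wedge w_l\geq\chi_{C_{l-1}}$, inequality \eqref{eq:submod} gives
\[
\|W_l\|-c_l\leq\|W_{l-1}\|-c_{l-1}+2^{-l}\delta/t.
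\]
By induction, $\|W_l\|\leq c_l+\delta/t\leq2\delta/t$.

The set $D$ is compact and disjoint from every $C_l$. Hence $|\lim_kv_k|\leq t$ on $D$, that is, $(|v_k|-t)^+\to0$ pointwise on $D$. By \ref{M2}, after discarding finitely many terms, there is an averaging with $\sum_na_{kn}(|v_n|-t)^+\leq t$ on $D$ for all $k$. It has the required property.
\end{proof}

\begin{proposition}[Selection principle]\label{prop:cube}
Let $(\phi_n)_n$ be tame. Then there are an averaging $(\tilde\phi_k)_k$ and functions $0\leq U_1\leq U_2\leq\cdots$ in $\cA$, with $\sup_k\|U_k\|<\infty$, such that $(\tilde\phi_k)_k$ has a finite limit at every point where $\sup_kU_k<\infty$.
\end{proposition}
\begin{proof}
We construct, for $j=1,2,\dots$, an averaging $(\phi^j_k)_k$ of $(\phi_n)_n$ and a decomposition
\begin{equation}\label{eq:decomp}
\phi^j_k=v^{1,j}_k+\dots+v^{j,j}_k+r^j_k,
\end{equation}
in which each sequence $(v^{i,j}_k)_k$ converges everywhere, $(r^j_k)_k$ is tame, and $\sup_k\|r^j_k\|\leq8^{-j}$. For $j=1$ we use Lemma~\ref{lem:split}.

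Let $j\geq2$. Apply Lemma~\ref{lem:split} to $(r^{j-1}_k)_k$ with $\eps=8^{-j}$. The terms of the convergent part have seminorm at most $\delta\coloneqq9\cdot8^{-j}$. Apply Lemma~\ref{lem:max} to this part with $t=2^{-j}$. Each of the two averagings is applied to all the sequences present at that moment. This gives \eqref{eq:decomp}, where $(v^{i,j}_k)_k$ is an averaging of $(v^{i,j-1}_k)_k$ for $i<j$. It also gives a nondecreasing sequence $(W^j_l)_l$ of nonnegative functions in $\cA$ with
\[
\sup_l\|W^j_l\|\leq18\cdot4^{-j},\qquad\sup_k|v^{j,j}_k|\leq2^{1-j}\quad\text{on }D_j\coloneqq\big\{\sup\nolimits_lW^j_l\leq1/2\big\}.
\]

Now put
\[
\tilde\phi_k\coloneqq\phi^k_k=\sum_{i=1}^kv^{i,k}_k+r^k_k,\qquad U_k\coloneqq\sum_{j=2}^kW^j_k+\sum_{j=1}^k|r^j_j|.
\]
Then $(\tilde\phi_k)_k$ is an averaging of $(\phi_n)_n$, the sequence $(U_k)_k$ is nondecreasing, and $\sup_k\|U_k\|<\infty$. For $k\geq i$, the function $v^{i,k}_k$ is a convex combination of the functions $v^{i,i}_n$ with $n\geq k$. Hence it converges everywhere as $k\to\infty$, and for $i\geq2$ it is bounded in modulus by $2^{1-i}$ on $D_i$.

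Let $\sup_kU_k(z)<\infty$. Then $r^k_k(z)\to0$ and $\sum_j\sup_lW^j_l(z)<\infty$. In particular, $z\in D_i$ for all large $i$. By dominated convergence for series, $\tilde\phi_k(z)$ has a finite limit.
\end{proof}

\subsection{Helly's theorem}

\begin{theorem}[Helly's theorem in metric measure spaces]\label{thm:helly}
Let $(\X,\sfd,\mm)$ be a metric measure space. Let $(u_j)_j\subseteq\mathcal L^1(\X)$ satisfy
\[
\sup_j\big(\|u_j\|_{L^1}+\V_N(u_j)\big)<\infty.
\]
Then there are $\tilde u_k\in{\rm conv}\{u_j:j\geq k\}$ that converge to a finite limit quasi everywhere.
\end{theorem}
\begin{proof}
Choose $a_{j,n}\in\mathcal N(\X)$ and an exceptional set $N_0$ such that $\sup_{j,n}\|a_{j,n}\|_{1,1}<\infty$ and $\lim_na_{j,n}=u_j$ outside $N_0$ for every $j$. Fix an integrable Borel function $\omega\colon\X\to(0,1]$, and write $\|a\|_\omega\coloneqq\int(\omega|a|+g_a)\,\d\mm$. Fix also a nonprincipal ultrafilter $\mathcal U$ on $\N$.

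\smallskip
\textsc{Step 1: truncation.} The numbers $\alpha_{j,L}\coloneqq\lim_{n\to\mathcal U}\|T_La_{j,n}\|_\omega$ are bounded, and nondecreasing in $L$. Passing to a subsequence in $j$, we may assume that $\alpha_L\coloneqq\lim_j\alpha_{j,L}$ exists for every $L\in\N$. Let $\alpha\coloneqq\sup_L\alpha_L<\infty$. After passing to a further subsequence and relabelling, we also have
\begin{equation}\label{eq:alpha}
\alpha_{j,2^j}\leq\alpha+1/j\qquad\text{for every }j.
\end{equation}

\textsc{Step 2: transfer to the cube.} Let $\Z\coloneqq\prod_j[-2^j,2^j]$, and define Borel maps $F_n,F\colon\X\to\Z$ by
\[
F_n\coloneqq(T_{2^j}a_{j,n})_j,\qquad F\coloneqq(T_{2^j}u_j)_j.
\]
Then $F_n\to F$ outside $N_0$. For $\phi\in\cA$, the functions $\phi\circ F_n$ belong to $\mathcal N(\X)+\R$, and $\int g_{\phi\circ F_n}\,\d\mm$ is bounded in $n$. We can therefore define
\[
\nn\coloneqq F_\#(\omega\mm),\qquad\En(\phi)\coloneqq\lim_{n\to\mathcal U}(F_n)_\#(g_{\phi\circ F_n}\mm),
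\]
where the limit is taken in the weak$^*$ topology of $C(\Z)^*$. Properties \eqref{eq:E1} and \eqref{eq:E2} follow from \eqref{eq:g1} and \eqref{eq:g2}, because the factors $|\partial_iP(\phi_1,\dots,\phi_k)|$ are continuous on $\Z$. The seminorm of Section~\ref{sec:cube} is
\begin{equation}\label{eq:seminorm}
\|\phi\|=\lim_{n\to\mathcal U}\|\phi\circ F_n\|_\omega.
\end{equation}
By \eqref{eq:g2}, $\|T_Ma-T_La\|_\omega\leq\|T_Ma\|_\omega-\|T_La\|_\omega$ for $a\in\mathcal N(\X)$ and $L\leq M$. Together with \eqref{eq:alpha}, this gives
\[
\lims_{j\to\infty}\|z_j-T_Lz_j\|\leq\lims_{j\to\infty}(\alpha_{j,2^j}-\alpha_{j,L})\leq\alpha-\alpha_L.
\]
The sequence $(T_Lz_j)_j$ is doubly bounded and $\alpha_L\to\alpha$. Hence the sequence of coordinates $(z_j)_j$ is tame.

\smallskip
\textsc{Step 3: conclusion.} Let $(\tilde z_k)_k$ and $(U_k)_k$ be given by Proposition~\ref{prop:cube}, and let $(\tilde u_k)_k$ be obtained from $(u_j)_j$ by the same averaging. The functions $U'_k\coloneqq U_k+\sum_{j\leq k}2^{-j}|z_j|$ are nondecreasing in $k$ and bounded for $\|\cdot\|$. Put
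\[
N\coloneqq\big\{x\in\X\setminus N_0\;\big|\;\sup\nolimits_kU'_k(F(x))=\infty\big\}.
\]
If $x\notin N_0\cup N$, then $|z_j(F(x))|<2^j$ for large $j$, so that $z_j(F(x))=u_j(x)$ for large $j$. Hence $\tilde u_k(x)=\tilde z_k(F(x))$ for large $k$, and this sequence has a finite limit.

It remains to show that $N$ is exceptional. By \eqref{eq:seminorm} there are $n_k\geq k$ such that the functions $w_k\coloneqq U'_k\circ F_{n_k}$ satisfy $\|w_k\|_\omega\leq\|U'_k\|+1$. For $x\notin N_0$ and every $l$, monotonicity and continuity give
\[
\limi_{k\to\infty}w_k(x)\geq\lim_{k\to\infty}U'_l(F_{n_k}(x))=U'_l(F(x)).
\]
Thus $w_k\to\infty$ on $N$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\begin{example}{\rm
Subsequences do not suffice. Let $\zeta\in\LIP_{bs}(\R)$ be equal to $1$ on $[0,1]$. The functions $u_j(x,y)\coloneqq\zeta(x)\sin(jx)(1-j|y|)^+$ are bounded in $W^{1,1}(\R^2)$. Every subsequence diverges on a subset of $[0,1]\times\{0\}$ of positive length. The vertical segments through such a set show that it is not exceptional.
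\fr}\end{example}

\subsection{Precise representatives}
Every representative $u\in\mathcal L^1(\X)$ of $f\in BV(\X)$ satisfies $\V(u)\geq|Df|(\X)$. We call $u$ a \emph{precise representative} if equality holds.

\begin{theorem}[Existence of precise representatives]\label{thm:precise}
Let $(\X,\sfd,\mm)$ be a metric measure space and $f\in BV(\X)$. Then $f$ has a precise representative $f^*$. More exactly, there is a recovery sequence $(f_n)_n$ that converges to $f^*$ q.e., and
\[
\pV(f^*\circ\gamma)\leq\limi_{n\to\infty}\int_\gamma\lip_a(f_n)<\infty\qquad\text{for AM-a.e.\ }\gamma.
\]
\end{theorem}
\begin{proof}
A recovery sequence, without its first terms, satisfies the assumption of Theorem~\ref{thm:helly}. By sublinearity of $\lip_a$, its averagings are recovery sequences. Hence there is a recovery sequence $(f_n)_n$ that converges outside an exceptional set $N$. Let $f^*$ be its limit on $\X\setminus N$, and $0$ on $N$. Then $f^*$ is Borel, $f^*=f$ $\mm$-a.e., and $\V(f^*)=|Df|(\X)$.

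If a nonconstant rectifiable curve $\gamma$ is not in $\Gamma_N$, then $f_n\circ\gamma\to f^*\circ\gamma$ at every point. Since $\pV(f_n\circ\gamma)\leq\int_\gamma\lip_a(f_n)$, the first inequality follows. The second follows from \eqref{eq:AMnull}.
\end{proof}

This answers \cite[Question 1]{APS}. In a locally complete space, the answer applies to all the definitions of $BV$ that are shown to be equivalent in \cite[Theorem 5.3]{APS}. The next example shows that $f^*$ cannot be obtained from the usual formulas.

\begin{example}\label{ex:comb}{\rm
Let $C\coloneqq\{0\}\cup\bigcup_{n\geq2}[2^{-n}+4^{-n},2^{1-n}]$ and
\[
\X\coloneqq\big([0,1]\times\{0\}\big)\cup\bigcup_{j\geq2}\{1/j\}\times\big(C\cap[0,2^{-j}]\big)\subseteq\R^2,
\]
with the Euclidean distance and $\mm\coloneqq\mathscr H^1\llcorner\X$. This space is compact and Ahlfors $1$-regular. The function $f\coloneqq\chi_{\{y>0\}}$ is the pointwise limit of the locally constant functions $\chi_{\{y>2^{-n}\}}$, so $\V(f)=|Df|(\X)=0$.

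At $(1/j,0)$ the averages of $f$ over small balls tend to $1/3$, and the approximate lower and upper limits are $f^\wedge=0$ and $f^\vee=1$. Near every other point $(x,0)$ with $x>0$, the function $f$ vanishes. Hence the limit of the averages, $f^\vee$ and $(f^\wedge+f^\vee)/2$ all have infinite pointwise variation along the segment $[0,1]\times\{0\}$. The family consisting of this one curve has AM-modulus $1$.
\fr}\end{example}

\section{Equivalence of the notions of variation}

In Sections \ref{sec:ae}--\ref{sec:dual} the space $(\X,\sfd,\mm)$ is Polish. We fix $x_0\in\X$ and put $\zeta_R\coloneqq(R+1-\sfd(\cdot,x_0))^+\wedge1$. Given $\psi_1\leq\psi_2$ in $\mathcal L^1(\X)$, we write
\[
S(\psi_1,\psi_2)\coloneqq\sup\bigg\{\int\big(\psi_1(\gamma_1)-\psi_2(\gamma_0)\big)^+\,\d\ppi(\gamma)\;\bigg|\;\ppi\text{ is a flow}\bigg\}.
\]

\subsection{Obstacles up to a null set}\label{sec:ae}

\begin{lemma}\label{lem:ae}
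Assume that $S\coloneqq S(\psi_1,\psi_2)<\infty$. Let $\lambda\in\cM(\X)$ be such that $\psi_1$ and $\psi_2$ are $\lambda$-integrable, and put $\tau\coloneqq\mm+\lambda$. Then there are $\phi_n\in\LIP_{bs}(\X)$ and $h\in L^1(\tau)$ such that
\[
\phi_n\to h\text{ in }L^1(\tau),\qquad\psi_1\leq h\leq\psi_2\ \ \tau\text{-a.e.},\qquad\lims_{n\to\infty}\int\lip_a(\phi_n)\,\d\mm\leq S.
\]
\end{lemma}
\begin{proof}
The order interval $I\coloneqq\{h\in L^1(\tau):\psi_1\leq h\leq\psi_2\}$ is convex and weakly compact. For $s>S$, let $C_s$ be the closure in $L^1(\tau)$ of the convex set $\{\phi\in\LIP_{bs}(\X):\int\lip_a(\phi)\,\d\mm\leq s\}$. It suffices to show that $C_s\cap I\neq\varnothing$. Indeed, weak compactness then gives an element $h$ of $I\cap\bigcap_{s>S}C_s$.

Suppose that $C_s\cap I=\varnothing$. We separate the two sets strictly. Since $0\in C_s$, after rescaling we obtain $\xi\in L^\infty(\tau)$ with
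\[
\sup_{\phi\in C_s}\int\phi\,\xi\,\d\tau\leq s<\min_{h\in I}\int h\,\xi\,\d\tau=\int(\psi_1\xi^+-\psi_2\xi^-)\,\d\tau.
\]
By homogeneity, $\int\phi\,\xi\,\d\tau\leq\int\lip_a(\phi)\,\d\mm$ for all $\phi\in\LIP_{bs}(\X)$. Proposition~\ref{prop:flow}, applied with $\zeta=\zeta_R$, gives a flow $\ppi_R$ with $(\e_1)_\#\ppi_R=\xi_R^+\tau$ and $(\e_0)_\#\ppi_R=\xi_R^-\tau$, where
\[
\xi_R\coloneqq\zeta_R\,\xi-\beta_R\frac{\d\mm}{\d\tau},\qquad|\beta_R|\leq\lip_a(\zeta_R).
\]
The functions $\xi_R$ are uniformly bounded and equal to $\xi$ on $B_R(x_0)$. By dominated convergence,
\[
S\geq\int\big(\psi_1(\gamma_1)-\psi_2(\gamma_0)\big)\,\d\ppi_R(\gamma)=\int(\psi_1\xi_R^+-\psi_2\xi_R^-)\,\d\tau>s
\]
for large $R$. This contradicts $s>S$.
\end{proof}

\subsection{Exceptional sets via flows}
We use Choquet's theorem in the following form, see \cite[Chapter III]{DM} and \cite[Section 30]{Kec}. Let $c$ be a finite, nonnegative and monotone function on the compact subsets of a complete separable metric space. Assume that $c(K\cup K')+c(K\cap K')\leq c(K)+c(K')$. Assume also that, for each $K$ and $\eps>0$, we have $c(K')\leq c(K)+\eps$ for all compact sets $K'$ in some neighbourhood of $K$. Then every Borel set $A$ satisfies
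\begin{equation}\label{eq:choquet}
\sup_{K\subseteq A}c(K)=\inf_{U\supseteq A\text{ open}}\ \sup_{K\subseteq U}c(K).
\end{equation}

\begin{proposition}\label{prop:exc}
A Borel set $A\subseteq\X$ is exceptional if and only if $\mm(A)=0$ and $(\e_1)_\#\ppi(A)=0$ for every flow $\ppi$. In particular, a Borel set that is not exceptional carries a nonzero finite measure that vanishes on all exceptional sets.
\end{proposition}
\begin{proof}
Necessity follows from \eqref{eq:flowAM}. The last assertion follows from the first, by restricting $\mm$ or some $(\e_1)_\#\ppi$. To prove sufficiency, put
\[
c(K)\coloneqq\inf\{\|\phi\|_{1,1}:\phi\in\LIP_{bs}(\X),\ \phi\geq\chi_K\}\qquad\text{for compact }K\subseteq\X.
\]
By \eqref{eq:g2} and the continuity of the competitors, $c$ satisfies the assumptions of Choquet's theorem.

\smallskip
\textsc{Step 1: $c(K)=0$ for every compact $K\subseteq A$.} Suppose that $c(K)>0$. In $C(K)$, the convex set $\{\phi_{|K}:\phi\in\LIP_{bs}(\X),\ \|\phi\|_{1,1}\leq c(K)/2\}$ is disjoint from the open convex set $\{\psi:\min\psi>1\}$. Separating them, we find a probability measure $\lambda$ on $K$ with
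\[
\int\phi\,\d\lambda\leq\frac{2}{c(K)}\|\phi\|_{1,1}\qquad\text{for all }\phi\in\LIP_{bs}(\X).
\]
On the other hand, $S(\chi_K,\chi_K)=0$ and $\mm(K)=0$. Hence Lemma~\ref{lem:ae} gives functions $\phi_n$ with $\|\phi_n\|_{1,1}\to0$ and $\int\phi_n\,\d\lambda\to1$, a contradiction.

\smallskip
\textsc{Step 2: $\X$ is $\sigma$-compact up to an exceptional set.} We adapt an argument of \cite{RS}. Let $(x_i)_i$ be dense in $\X$ and let $d_n\coloneqq\min_{i\leq n}\sfd(\cdot,x_i)$. The function $\zeta_k\cdot((kd_n-1)^+\wedge1)$ is $(k+1)$-Lipschitz. It is supported in $\bar B_{k+1}(x_0)\cap\{d_n\geq1/k\}$, whose measure tends to $0$ as $n\to\infty$. For a suitable $n=n_k$ this function, which we call $\theta_k$, therefore satisfies $\|\theta_k\|_{1,1}\leq2^{-k}$. By Lemma~\ref{lem:criterion}, $\sum_k\theta_k<\infty$ q.e. Every point where this sum is finite belongs to
\[
\Sigma\coloneqq\bigcup_l\bigcap_{k\geq l}\{d_{n_k}\leq2/k\}.
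\]
Each of these intersections is closed and totally bounded, so $\Sigma$ is $\sigma$-compact.

\smallskip
\textsc{Step 3: conclusion.} By Step 1 and \eqref{eq:choquet}, there are open sets $U_j\supseteq A$ such that $c(K)<2^{-j}$ for all compact $K\subseteq U_j$. Write $U_j\cap\Sigma$ as an increasing union of compact sets $K_{j,n}$. Take $\phi_{j,n}\in\LIP_{bs}(\X)$ with $\phi_{j,n}\geq\chi_{K_{j,n}}$ and $\|\phi_{j,n}\|_{1,1}\leq2^{-j}$. The functions $\sum_{j=1}^n\phi_{j,n}$ have norm at most $1$ and tend to $\infty$ on $A\cap\Sigma$. By Lemma~\ref{lem:criterion} and Step 2, $A$ is exceptional.
\end{proof}

\subsection{Obstacles at every point}\label{sec:dual}
For a function $\phi\colon\X\to\R$, let $\Delta(\phi)(x)$ be the distance of $\phi(x)$ from the interval $[\psi_1(x),\psi_2(x)]$. It is a convex and $1$-Lipschitz function of $\phi(x)$.

\begin{theorem}[Duality for Borel obstacles]\label{thm:duality}
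Let $(\X,\sfd,\mm)$ be a Polish metric measure space and let $\psi_1\leq\psi_2$ belong to $\mathcal L^1(\X)$. Then
\begin{equation}\label{eq:duality}
\min\big\{\V^\star(u)\;\big|\;u\in\mathcal L^1(\X),\ \psi_1\leq u\leq\psi_2\text{ at every point}\big\}=S(\psi_1,\psi_2),
\end{equation}
and the same holds for each of the other variations in \eqref{eq:chain}.

Moreover, let $S(\psi_1,\psi_2)<\infty$ and $\lambda_0\in\cM(\X)$. Then there are a minimiser $u$ and functions $a_n\in\LIP_{bs}(\X)$ such that $a_n\to u$ in $L^1(\X)$ and q.e., $\int\lip_a(a_n)\,\d\mm\to S(\psi_1,\psi_2)$, and $\Delta(a_n)\to0$ $\lambda_0$-a.e.
\end{theorem}
\begin{proof}
Put $S\coloneqq S(\psi_1,\psi_2)$. If $\psi_1\leq u\leq\psi_2$, then $(\psi_1(\gamma_1)-\psi_2(\gamma_0))^+\leq|u(\gamma_1)-u(\gamma_0)|$, so $S\leq\V_{fl}(u)$. In view of \eqref{eq:chain}, it suffices to assume $S<\infty$ and to construct $u$ and $(a_n)_n$ as in the statement with $\lims_n\int\lip_a(a_n)\,\d\mm\leq S$.

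Let $(\phi_n)_n\subseteq\LIP_{bs}(\X)$. For $\lambda\in\cM(\X)$, we say that $(\phi_n)_n$ is \emph{$\lambda$-admissible} if $\Delta(\phi_n)\to0$ in $\lambda$-measure. We say that it \emph{realises} a pair $(f,\mu)\in L^1(\X)\times\cM(\X)$ if $\phi_n\to f$ in $L^1(\X)$ and there are measures $\mu_n\geq\lip_a(\phi_n)\mm$ with $\mu_n\rightharpoonup\mu$. Averagings preserve the latter property. They also preserve the convergence $\Delta(\phi_n)\to0$ at any given point.

\smallskip
\textsc{Step 1: for each $\lambda$, some $\lambda$-admissible sequence realises a pair $(f,\mu)$ with $\mu(\X)\leq S$.}
Lemma~\ref{lem:ae}, applied to the measure $\lambda/(1+|\psi_1|+|\psi_2|)$, gives a $\lambda$-admissible sequence that converges in $L^1(\X)$ to some $f$. Let $s_0$ be the infimum of $\limi_n\int\lip_a(\phi_n)\,\d\mm$ over all $\lambda$-admissible sequences converging to $f$ in $L^1(\X)$. By the same lemma, $s_0\leq S$. A diagonal argument gives such a sequence for which the measures $\mu_n\coloneqq\lip_a(\phi_n)\mm$ satisfy $\mu_n(\X)\to s_0$.

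We claim that $(\mu_n)_n$ is a Cauchy sequence for the distance \eqref{eq:BL}. Otherwise there are $\delta>0$, indices $n_k,n_k'\geq k$ and $1$-Lipschitz functions $\eta_k\colon\X\to[0,1]$ with $\int\eta_k\,\d\mu_{n_k'}\leq\int\eta_k\,\d\mu_{n_k}-\delta$. The functions $\hat\phi_k\coloneqq\eta_k\phi_{n_k'}+(1-\eta_k)\phi_{n_k}$ form a $\lambda$-admissible sequence converging to $f$. By \eqref{eq:glue},
\[
\int\lip_a(\hat\phi_k)\,\d\mm\leq\mu_{n_k}(\X)-\delta+\|\phi_{n_k'}-\phi_{n_k}\|_{L^1}\longrightarrow s_0-\delta.
\]
This contradicts the definition of $s_0$. Hence $\mu_n\rightharpoonup\mu$ for some $\mu$, and $\mu(\X)=s_0\leq S$.

\smallskip
\textsc{Step 2: one pair serves for all $\lambda$.} Let $P_\lambda$ be the set of pairs $(f,\mu)$ with $\mu(\X)\leq S$ that are realised by a $\lambda$-admissible sequence. It is nonempty by Step 1, and closed in $L^1(\X)\times\cM(\X)$ by a diagonal argument. Also, $P_{\lambda'}\subseteq P_\lambda$ if $\lambda\ll\lambda'$. By Lemma~\ref{lem:lindelof} we can fix a pair $(f,\mu)$ that belongs to every $P_\lambda$.

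\smallskip
\textsc{Step 3: one limit in $\mu$-measure serves for all $\lambda$.} Let $L^0(\mu)$ be the separable metric space of $\mu$-classes of real Borel functions, with convergence in measure. Let $Q_\lambda\subseteq L^0(\mu)$ be the set of limits in $\mu$-measure of the $\lambda$-admissible sequences that realise $(f,\mu)$. Again $Q_\lambda$ is closed, and $Q_{\lambda'}\subseteq Q_\lambda$ if $\lambda\ll\lambda'$.

To see that $Q_\lambda\neq\varnothing$, use that $(f,\mu)\in P_{\lambda+\mu}$. Passing to a subsequence, we get a sequence $(\phi_n)_n$ realising $(f,\mu)$ with $\Delta(\phi_n)\to0$ $(\lambda+\mu)$-a.e. Since $\psi_1$ and $\psi_2$ are finite, $\sup_n|\phi_n|<\infty$ $\mu$-a.e. By \ref{M1}, some averaging converges $\mu$-a.e., and its limit lies in $Q_\lambda$. By Lemma~\ref{lem:lindelof} we can fix $h\in\bigcap_\lambda Q_\lambda$.

\smallskip
\textsc{Step 4: conclusion.} Since $h\in Q_{\lambda_0}$, there is a sequence $(a_n)_n$ realising $(f,\mu)$ with $a_n\to h$ $\mu$-a.e.\ and $\Delta(a_n)\to0$ $\lambda_0$-a.e. By Theorem~\ref{thm:helly}, after an averaging we may assume that $a_n\to v$ outside an exceptional set $N$, for some Borel function $v\colon\X\to\R$. We claim that
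\[
A\coloneqq\{x\in\X\setminus N:\Delta(v)(x)>0\}
\]
is exceptional.

Suppose not. By Proposition~\ref{prop:exc}, there is a nonzero $\lambda\in\cM(\X)$ that is concentrated on $A$ and vanishes on exceptional sets. Since $h\in Q_\lambda$, there is a sequence $(b_n)_n$ realising $(f,\mu)$ with $b_n\to h$ $\mu$-a.e.\ and $\Delta(b_n)\to0$ $\lambda$-a.e. Lemma~\ref{lem:unique} applies to $a_n-b_n$, with limit measure $2\mu$. Hence $\limi_n|a_n-b_n|=0$ q.e., and therefore $\lambda$-a.e. But
\[
\limi_{n\to\infty}|a_n-b_n|\geq\lim_{n\to\infty}\big(\Delta(a_n)-\Delta(b_n)\big)=\Delta(v)>0\qquad\lambda\text{-a.e.}
\]
This contradiction proves the claim.

Put $u\coloneqq v$ outside $N\cup A$ and $u\coloneqq\psi_1$ on $N\cup A$. Then $\psi_1\leq u\leq\psi_2$ everywhere, and $a_n\to u$ q.e.\ and in $L^1(\X)$. Finally, $\lims_n\int\lip_a(a_n)\,\d\mm\leq\mu(\X)\leq S$.
\end{proof}

\subsection{The equivalence theorem}

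\begin{theorem}[Equivalence for everywhere defined functions]\label{thm:equiv}
Let $(\X,\sfd,\mm)$ be a metric measure space with $(\X,\sfd)$ separable and locally complete. Then
\[
\V_{fl}(u)=\V_\AM(u)=\V_N(u)=\V(u)\qquad\text{for every }u\in\mathcal L^1(\X).
\]
If the space is Polish, this number is also equal to $\V^\star(u)$.
\end{theorem}
\begin{proof}
In the Polish case, \eqref{eq:duality} gives $\V^\star(u)=S(u,u)\leq\V_{fl}(u)$, and we conclude by \eqref{eq:chain}.

In the general case we must show that $\V(u)\leq\V_{fl}(u)$ when the latter is finite. Cover $\X$ by countably many balls $B_{r_i}(x_i)$ such that $\Y_i\coloneqq\bar B_{3r_i}(x_i)$ is complete and has finite measure. Take Lipschitz functions $\theta_i\colon\X\to[0,1]$ equal to $1$ on $B_{r_i}(x_i)$ and supported in $\bar B_{2r_i}(x_i)$. Then $\eta_i\coloneqq\theta_i\prod_{j<i}(1-\theta_j)$ is a locally finite Lipschitz partition of unity.

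Fix $\eps>0$, and equip $\Y_i$ with the measure $\mm_i\coloneqq(\eta_i+2^{-i}\eps)\mm$. This makes $\Y_i$ a Polish metric measure space. Let $S_i$ be the variation $\V_{fl}$ of $u_{|\Y_i}$ in this space. If $\ppi_i$ is a flow in $\Y_i$ for $i\leq k$, then $(1+\eps)^{-1}\sum_{i\leq k}\ppi_i$ is a flow in $\X$. Hence
\[
\sum_iS_i\leq(1+\eps)\V_{fl}(u).
\]
On $\Y_i$ the measures $\mm_i$ and $\mm$ are comparable. By the Polish case there are Lipschitz functions $a_{i,n}$ on $\Y_i$, converging to $u$ outside an exceptional subset $N_i$ of $\Y_i$, such that for all $n$
\[
\int_{\Y_i}\lip_a(a_{i,n})\,\d\mm_i\leq S_i+2^{-i}\eps,\qquad\big(1+\Lip(\eta_i)\big)\int_{\Y_i}|a_{i,n}-u|\,\d\mm\leq2^{-i-n}.
\]
A nonconstant curve through a point of ${\rm spt}(\eta_i)$ has a nonconstant subcurve in $\Y_i$ through the same point. Therefore $N_i\cap{\rm spt}(\eta_i)$ is exceptional in $\X$. It follows that the locally Lipschitz functions $w_n\coloneqq\sum_i\eta_ia_{i,n}$ converge to $u$ q.e.\ and in $L^1(\X)$, and so do the bounded functions $T_nw_n$. By \eqref{eq:glue} with $c=u(x)$,
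\[
\int\lip_a(T_nw_n)\,\d\mm\leq\sum_i(S_i+2^{-i}\eps)+2^{-n}\leq(1+\eps)\V_{fl}(u)+\eps+2^{-n}.
\]
We conclude by letting $n\to\infty$ and then $\eps\searrow0$.
\end{proof}

\subsection{Consequences}

\begin{corollary}[Lower semicontinuity and coarea formula]\label{cor:coarea}
Let $(\X,\sfd,\mm)$ be a separable and locally complete metric measure space, and let $u,u_j\in\mathcal L^1(\X)$.
\begin{enumerate}[label=(\roman*)]
\item If $u_j\to u$ q.e., then $\V(u)\leq\limi_j\V(u_j)$. In particular, the limit in Theorem~\ref{thm:helly} has variation at most $\lims_j\V(u_j)$.
\item If $u\geq0$ and $\V(u)<\infty$, then $\V(u)=\int_0^\infty\V(\chi_{\{u>t\}})\,\d t$.
\item If $\chi_E\in BV(\X)$, then $\chi_E$ has a precise representative of the form $\chi_{E^*}$. In particular, AM-a.e.\ curve enters and leaves $E^*$ only finitely many times.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) This follows from Theorem~\ref{thm:equiv}, Proposition~\ref{prop:chain} and the convexity of $\V$.

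(ii) Take $u_n\in\mathcal N(\X)$ converging to $u$ in $L^1(\X)$ and q.e., with $\int g_{u_n}\,\d\mm\to\V(u)$. Up to a subsequence, the nondecreasing functions $t\mapsto\int_{\{u_n<t\}}g_{u_n}\,\d\mm$ converge pointwise to a function $G$ with $0\leq G\leq\V(u)$. For $t,r>0$ let $\theta_{t,r}(s)\coloneqq((s-t)^+/r)\wedge1$. By \eqref{eq:g2},
\[
\V_N(\theta_{t,r}\circ u)\leq\frac{G(t+r)-G(t)}{r}.
\]
As $r\searrow0$, we have $\theta_{t,r}\circ u\to\chi_{\{u>t\}}$ everywhere. By (i), $\V(\chi_{\{u>t\}})\leq G'(t)$ for a.e.\ $t>0$, and $\int_0^\infty G'\,\d t\leq\V(u)$.

Conversely, let $(\ppi_k)_k$ be a maximising sequence of flows for $\V_{fl}(u)$. The measurable function
\[
H(t)\coloneqq\sup_k\int|\chi_{\{u>t\}}(\gamma_1)-\chi_{\{u>t\}}(\gamma_0)|\,\d\ppi_k(\gamma)
\]
satisfies $H(t)\leq\V(\chi_{\{u>t\}})$, and $\int_0^\infty H\,\d t\geq\V(u)$ by Fubini's theorem. Hence $H(t)=\V(\chi_{\{u>t\}})=G'(t)$ for a.e.\ $t>0$, and the formula follows.

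(iii) Let $u$ be a precise representative of $\chi_E$. By truncation we may assume $0\leq u\leq1$. By (ii), some $t\in(0,1)$ satisfies $\V(\chi_{\{u>t\}})\leq\V(u)$. Take $E^*\coloneqq\{u>t\}$ and recall \eqref{eq:pVfinite}.
\end{proof}

\begin{corollary}[Max-flow min-cut theorem]\label{cor:maxflow}
Let $(\X,\sfd,\mm)$ be Polish. Let $A,B$ be disjoint Borel sets with $\mm(\X\setminus B)<\infty$, and let $\Gamma$ be the family of rectifiable curves $\gamma\colon[0,1]\to\X$ with $\gamma_0\in B$ and $\gamma_1\in A$. Then
\[
\sup\{\ppi(\Gamma):\ppi\text{ is a flow}\}=\AM(\Gamma)=\min\big\{\V(\chi_E)\;\big|\;E\text{ Borel},\ A\subseteq E\subseteq\X\setminus B\big\}.
\]
\end{corollary}
\begin{proof}
The supremum is $S\coloneqq S(\chi_A,\chi_{\X\setminus B})$. By \eqref{eq:flowAM} and \eqref{eq:AMbound}, we have $S\leq\AM(\Gamma)\leq\V_\AM(\chi_E)=\V(\chi_E)$ for every competitor $E$. If $S<\infty$, then Theorem~\ref{thm:duality} gives $u$ with $\chi_A\leq u\leq\chi_{\X\setminus B}$ and $\V(u)=S$. By the coarea formula, $E\coloneqq\{u>t\}$ satisfies $\V(\chi_E)\leq S$ for some $t\in(0,1)$.
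\end{proof}

Precise representatives are not unique: on the real line, any intermediate value can be assigned at a jump. The next result describes the ambiguity and provides canonical substitutes for the approximate lower and upper limits.

\begin{corollary}[Extremal precise representatives]\label{cor:extremal}
Let $(\X,\sfd,\mm)$ be Polish and $f\in BV(\X)$.
\begin{enumerate}[label=(\roman*)]
\item Two precise representatives of $f$ that agree $|Df|$-a.e.\ agree q.e.
\item There are precise representatives $\underline f$ and $\overline f$ such that every precise representative $u$ satisfies $\underline f\leq u\leq\overline f$ q.e.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Let $u$ be a precise representative. Theorem~\ref{thm:duality}, with $\psi_1=\psi_2=u$ and $\lambda_0=|Df|$, gives a recovery sequence that converges to $u$ both q.e.\ and $|Df|$-a.e. Take such a sequence for each of the two representatives. The claim follows from Lemma~\ref{lem:unique}, applied to their difference with $\mu=2|Df|$.

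(ii) By \eqref{eq:g2} and the equality $\V=\V_N$, we have $\V(u\vee v)+\V(u\wedge v)\leq\V(u)+\V(v)$. Hence the precise representatives of $f$ form a lattice. Choose a nondecreasing sequence $(u_j)_j$ in this lattice along which $\int\arctan(u_j)\,\d|Df|$ tends to its supremum over the lattice. By Theorem~\ref{thm:helly}, the set $N\coloneqq\{\sup_ju_j=\infty\}$ is exceptional. Let $\overline f\coloneqq\sup_ju_j$ outside $N$, and $\overline f\coloneqq0$ on $N$. This is a precise representative by Corollary~\ref{cor:coarea}(i).

Let $u$ be any precise representative. Comparing $u\vee u_j$ with $u_j$, we see that $u\leq\sup_ju_j$ $|Df|$-a.e. Thus the precise representative $\chi_{\X\setminus N}(u\vee\overline f)$ agrees with $\overline f$ $|Df|$-a.e. By (i), $u\leq\overline f$ q.e. To obtain $\underline f$, apply the same argument to $-f$.
\end{proof}

\section{Classical representatives under Poincar\'e inequalities}

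Example~\ref{ex:comb} shows that doubling alone does not control the variation of the classical representatives. We now show that doubling together with a Poincar\'e inequality does. In this section $\X$ is complete and has more than one point, $\mm$ is doubling, and the space supports a $1$-Poincar\'e inequality. In particular, it is Polish. The letter $C$ denotes constants that depend only on the doubling and Poincar\'e constants.

Let $\mathcal H$ be the Hausdorff measure of codimension one, built from the gauge $\mm(B_r(x))/r$. Let $f^\vee(x)$ be the infimum of all $t$ such that $\{f>t\}$ has density zero at $x$, and let $f^\wedge\coloneqq-(-f)^\vee$. We use three known facts, the last two for bounded $f\in BV(\X)$.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $C^{-1}\mathcal H(B)\leq\AM(\Gamma_B)\leq C\mathcal H(B)$ for every Borel set $B$ \cite{HMM2}. In particular, the exceptional sets are the $\mathcal H$-null Borel sets.
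\item\label{P2} $\int(f^\vee-f^\wedge)\,\d\mathcal H\leq C|Df|(\X)$ \cite[Theorem 5.3]{AMP}.
\item\label{P3} For $r>0$, the discrete convolution $f_r=\sum_if_{B_i}\eta_i$ has an upper gradient $g_r$ with $\int g_r\,\d\mm\leq C|Df|(\X)$ \cite{KKST}. Here the $B_i$ are balls of radius $r$, the number $f_{B_i}$ is the mean of $f$ on $B_i$, and $(\eta_i)_i$ is a partition of unity with $\eta_i=0$ outside $2B_i$.
\end{enumerate}

\begin{theorem}\label{thm:PI}
Under these assumptions, let $f\in BV(\X)$, and let $u\colon\X\to\R$ be a Borel function with $f^\wedge\leq u\leq f^\vee$ $\mathcal H$-a.e. Then $\V(u)\leq C|Df|(\X)$. In particular, $\pV(u\circ\gamma)<\infty$ for AM-a.e.\ $\gamma$.
\end{theorem}
\begin{proof}
By the Lebesgue differentiation theorem, $u=f$ $\mm$-a.e. Approximate limits commute with truncations, so by Corollary~\ref{cor:coarea}(i) we may assume that $f$ is bounded. The value $f_r(x)$ is a convex combination of means of $f$ on balls of radius $r$ contained in $B_{3r}(x)$. By doubling,
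\[
f^\wedge\leq\limi_{r\to0}f_r\leq\lims_{r\to0}f_r\leq f^\vee\qquad\text{at every point}.
\]
Let $\ppi$ be a flow and put $J\coloneqq f^\vee-f^\wedge$. By \eqref{eq:flowAM} and \ref{P1}, we have $(\e_i)_\#\ppi\leq C\mathcal H$ for $i=0,1$. Hence, for $\ppi$-a.e.\ $\gamma$,
\[
|u(\gamma_1)-u(\gamma_0)|\leq\limi_{n\to\infty}\int_\gamma g_{1/n}+J(\gamma_0)+J(\gamma_1).
\]
Integrating, and using Fatou's lemma, \ref{P2} and \ref{P3}, we get $\V_{fl}(u)\leq C|Df|(\X)$. We conclude by Theorem~\ref{thm:equiv} and \eqref{eq:pVfinite}.
\end{proof}

In $\R^d$ the representative $(f^\wedge+f^\vee)/2$ is finite and depends linearly on $f$, up to $\mathscr H^{d-1}$-null sets. Theorems \ref{thm:helly} and \ref{thm:PI} therefore give the following statement.

\begin{corollary}
Let $(f_j)_j$ be a bounded sequence in $BV(\R^d)$. Then there are $h_k\in{\rm conv}\{f_j:j\geq k\}$ such that $(h_k^\wedge+h_k^\vee)/2$ converges $\mathscr H^{d-1}$-almost everywhere.
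\end{corollary}

\appendix
\section{Construction of flows}

We prove here the existence result for flows used in Lemma~\ref{lem:ae}. The passage from a functional to a derivation, then to a current and then to a measure on curves is known, see \cite{DiM,DGPS,LP,AILP2}. We give the details because we need boundaries that are singular with respect to $\mm$.

The tool is the theorem of Paolini and Stepanov \cite[Proposition 3.8 and Theorem 5.1]{PS}. Let $T$ be a normal $1$-current, in the sense of \cite{AK}, in a complete separable metric space, and let $\|T\|$ be its mass measure. After removing a cycle, $T$ is a superposition of arcs without cancellation of mass or of boundary. In particular, there is a finite measure $\ppi$ on injective Lipschitz curves $\gamma\colon[0,1]\to\X$ such that
\begin{equation}\label{eq:PS}
(\e_1)_\#\ppi=(\partial T)^+,\qquad(\e_0)_\#\ppi=(\partial T)^-,\qquad\int\!\!\int_\gamma\rho\,\d\ppi(\gamma)\leq\int\rho\,\d\|T\|
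\end{equation}
for all Borel functions $\rho\geq0$.

\begin{proposition}\label{prop:flow}
Let $(\X,\sfd,\mm)$ be Polish, let $\tau$ be a boundedly finite Borel measure on $\X$, and let $\xi\in L^\infty(\tau)$ satisfy
\[
\int\phi\,\xi\,\d\tau\leq\int\lip_a(\phi)\,\d\mm\qquad\text{for every }\phi\in\LIP_{bs}(\X).
\]
Let $\zeta\in\LIP_{bs}(\X)$ with $0\leq\zeta\leq1$. Then there are a Borel function $\beta$ with $|\beta|\leq\lip_a(\zeta)$ and a flow $\ppi$ such that $(\e_1)_\#\ppi$ and $(\e_0)_\#\ppi$ are the positive and the negative part of the measure $\zeta\xi\tau-\beta\mm$.
\end{proposition}
\begin{proof}
Consider the vector space of maps $x\mapsto\Phi_x\in\LIP_{bs}(\X)$ that take finitely many values, each on a Borel set. Equip it with the seminorm $p(\Phi)\coloneqq\int\lip_a(\Phi_x)(x)\,\d\mm(x)$. By the Hahn--Banach theorem, the functional $\phi\mapsto\int\phi\,\xi\,\d\tau$ extends from the constant maps to a linear functional $\Lambda$ with $|\Lambda|\leq p$. For fixed $\phi$, the set function $E\mapsto\Lambda(x\mapsto\chi_E(x)\phi)$ is additive and bounded in modulus by $\int_E\lip_a(\phi)\,\d\mm$. Hence it is a measure with a density $b(\phi)$ with respect to $\mm$. The map $b$ is linear, and
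\begin{equation}\label{eq:b}
|b(\phi)|\leq\lip_a(\phi)\quad\mm\text{-a.e.},\qquad\int b(\phi)\,\d\mm=\int\phi\,\xi\,\d\tau.
\end{equation}
Let $\phi,\psi\in\LIP_{bs}(\X)$. At $\mm$-a.e.\ point $x$ we have, for all rational $s$ and $t$,
\[
|b(\phi\psi)-s\,b(\psi)-t\,b(\phi)|\leq\lip_a\big((\phi-s)(\psi-t)\big)\leq|\phi-s|\lip_a(\psi)+|\psi-t|\lip_a(\phi).
\]
Letting $(s,t)\to(\phi(x),\psi(x))$, we obtain the Leibniz rule $b(\phi\psi)=\phi\,b(\psi)+\psi\,b(\phi)$.

Take $\zeta'\in\LIP_{bs}(\X)$ equal to $1$ near ${\rm spt}(\zeta)$. For Lipschitz functions $\psi,\phi$ with $\psi$ bounded, put
\[
T(\psi,\phi)\coloneqq\int\zeta\psi\,b(\zeta'\phi)\,\d\mm=\int\zeta\psi\phi\,\xi\,\d\tau-\int\phi\,b(\zeta\psi)\,\d\mm.
\]
The second equality follows from the Leibniz rule and \eqref{eq:b}. The first expression shows that $|T(\psi,\phi)|\leq\int\zeta|\psi|\,\lip_a(\phi)\,\d\mm$. This gives the locality axiom of \cite{AK} and the mass bound $\|T\|\leq\zeta\mm$. The second expression shows that $T(\psi,\phi_n)\to T(\psi,\phi)$ when $\phi_n\to\phi$ pointwise with bounded Lipschitz constants. With $\psi=1$, it shows that $\partial T=\zeta\xi\tau-b(\zeta)\mm$, which is a finite signed measure. Thus $T$ is a normal current, and \eqref{eq:PS} gives the statement with $\beta\coloneqq b(\zeta)$.
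\end{proof}

\end{document}
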